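\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Superconducting Quantum Critical Point below Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pair fluctuations at a pair-breaking quantum critical point have $z=2$ in
two and three dimensions. In wires they are usually assigned to an
interacting fixed point with $z\approx1.97$ and $\nu\approx0.69$. We show
that without particle-hole symmetry a wire has a different fixed point,
which is stable and soluble. The pairs become free fermions with
logarithmically small damping, and $z=2$, $\nu=1/2$ exactly. Kinetic theory
gives a conductivity correction proportional to
$T^{-1/2}[\ln(1/T)]^{(6-\pi)/4}$, while at zero temperature the correction
varies as $\omega^{-1/2}[\ln(1/\omega)]^{-(2+\pi)/4}$. In $2-\epsilon$
dimensions, every nonzero asymmetry flows to this weakly damped critical
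point.
\end{abstract}
\maketitle

A superconductor whose transition temperature is driven to zero by
pair-breaking is one of the simplest examples of quantum criticality in a
metal.\cite{hertz,millis} Ramazashvili and Coleman \cite{rc} showed that its
pair fluctuations have a dynamical exponent $z=2$. At the lowest
temperatures they found a conductivity correction proportional to $T^{1/4}$
in dimension $D=3$, and to $\ln(1/T)$ in $D=2$. Later work refined the
logarithms \cite{dp,podolsky} and supplied the remaining microscopic
corrections.\cite{lsv} In these dimensions the interaction between pairs
scales to zero. Below two dimensions it does not, and the accepted theory is
an interacting fixed point.\cite{pankov,swt,drs,cazalilla} It is known from
expansions and from simulations, which give $z=1.97(3)$ and $\nu=0.689(6)$
in $D=1$.\cite{wts}

That theory assumes particle-hole symmetry, which a generic metal lacks.
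For $D\ge2$ the asymmetry changes amplitudes but not
exponents.\cite{dp,podolsky,fr} For $D<2$, Del Maestro, Rosenow and Sachdev
\cite{drs} treated it to first order, found it weakly relevant, and set it
aside because its bare value is small. To our knowledge the end point of
this instability has not been identified. Here we find a stable asymmetric
fixed point, obtain its exponents and logarithmic corrections exactly in
$D=1$, and follow the entire flow towards it in $D=2-\epsilon$. The result
$z=2$ of Ref.~\cite{rc} thereby extends below the upper critical dimension.

Our starting point is the action of Ref.~\cite{rc} for the pair field
$\Delta$, with the term that breaks particle-hole symmetry restored
($\hbar=k_B=1$):
\begin{equation}
S=T\sum_\omega\int_k\Delta^\dagger
\left(\gamma|\omega|-i\rho\omega+\kappa k^2+r\right)\Delta
+\frac u2\int d^Dx\,d\tau\,|\Delta|^4 .
\label{S}
\end{equation}
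Here $\int_k=\int d^Dk/(2\pi)^D$, $u>0$, and $r$ is measured from its
critical value. Exchanging $\Delta$ and $\Delta^\dagger$ if necessary, we
take $\rho\ge0$. The dimensionless damping and the pair mass are defined by
\[
w=\gamma/\rho=\cot\theta,\qquad 1/2m=\kappa/\rho .
\]
They run with $L=\ln(\Lambda/E)$, where $E$ is the largest of the
temperature, the frequency and the pair gap, and $\Lambda$ is the scale
below which the interaction is at its fixed point. We write
$\xi_E=(2mE)^{-1/2}$, and a subscript $0$ marks values at $E=\Lambda$.

Our main result is that in $D=1$, for small $w_0$,
\begin{equation}
w=\frac{w_0}{R},\qquad m=m_0R^{\pi/2-1},\qquad
\xi=\sqrt{\frac{\kappa_0}{r_0}}\,R,\qquad
R=1+\frac{2w_0L}{\pi^2},
\label{main}
\end{equation}
where $\xi$ is the correlation length on the metallic side at $T=0$. The
damping tends to the universal value $\pi^2/2L$, so an expansion in $w$
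becomes exact at the critical point. Table I lists the consequences. We
first derive (\ref{main}), then the observables, and then turn to
arbitrary $w_0$.

\begin{table}[h]
\caption{Critical behavior of a wire. The last three rows refer to $r=0$.
The d.c.\ entry in the right column is derived as a lower bound; equality
uses the assumption stated after Eq.~(\ref{dc}).}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Symmetric point \cite{swt,drs,wts} & Asymmetric point (this work)\\
\hline
Dynamical exponent $z$ & $1.97(3)$ & $2$\\
Correlation length & $r_0^{-0.689(6)}$ & $r_0^{-1/2}\,L$\\
Specific heat & $T^{1/z}$ & $T^{1/2}\,L^{(\pi-2)/4}$\\
${\rm Re}\,\delta\sigma(\omega)$ at $T=0$ & $\omega^{-1/z}$
 & $\omega^{-1/2}\,L^{-(2+\pi)/4}$\\
$\delta\sigma(T)$ at $\omega=0$ & $T^{-1/z}$ & $T^{-1/2}\,L^{(6-\pi)/4}$
\end{tabular}
\end{ruledtabular}
\end{table}

Choose units with $\rho=\kappa=1$. At $w=0$ the action describes the dilute
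Bose gas, whose critical point is well understood.\cite{fwgf,sss} For $T=0$
and $r\ge0$ the ground state is empty, and the exact propagator is
$G_0=(-i\omega+k^2+r)^{-1}$. The exact two-body amplitude is the ladder sum
\begin{equation}
{\cal T}({\cal E})=\left[\frac1u+\int_q\frac1{{\cal E}+2q^2}\right]^{-1}
\longrightarrow
\frac{(8\pi)^{D/2}}{\Gamma(\epsilon/2)}\,{\cal E}^{\epsilon/2},
\qquad \epsilon=2-D,
\label{T}
\end{equation}
where ${\cal E}=-i\Omega+K^2/2+2r$ for total frequency $\Omega$ and momentum
$K$. The arrow gives the low-energy limit for $D<2$, from which $u$ has
dropped out. In $D=1$ this limit is ${\cal T}=2\sqrt{2{\cal E}}$. The pairs
are then impenetrable and have the spectrum of free
fermions.\cite{girardeau}

The damping is marginal at this fixed point. Being nonlocal in time, it
receives no counterterm.\cite{pankov} The only relevant or marginal local
operators allowed by symmetry are those multiplying $\rho$, $\kappa$ and
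$r$. In $D=1$ this is seen directly from the fermions: their leading
interaction contains two gradients and is irrelevant. Three logarithms
therefore determine the flow.

At first order in $w$, one line of a self-energy graph is replaced by
$-w|\omega'|G_0^2$. Cutting that line leaves a scattering process of two
pairs in the empty state, which is given exactly by (\ref{T}). Adding the
direct and exchange terms, we find $G^{-1}=G_0^{-1}+w|\omega|+\Sigma$, with
\begin{equation}
\Sigma(k,\omega)=-2w\int\frac{d\omega'}{2\pi}\int_p
\frac{|\omega'|\;{\cal T}\!\left(-i\omega'-i\omega+\frac12(p+k)^2+2r\right)}
{(-i\omega'+p^2+r)^2}.
\end{equation}
This holds to all orders in $u$. Apart from $|\omega'|$, the integrand is a
function $F(-i\omega')$ analytic in the upper half plane of $\omega'$.
Rotating both half axes onto $\omega'=iy$ turns
$\int(d\omega'/2\pi)|\omega'|F$ into $-\pi^{-1}\int y\,F(y)\,dy$, so that
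\begin{equation}
\Sigma(k,\omega)=\frac{2w}{\pi}\int_0^\Lambda y\,dy\int_p
\frac{{\cal T}\!\left(y-i\omega+\frac12(p+k)^2+2r\right)}{(y+p^2+r)^2}.
\label{Sigma}
\end{equation}
The metal emits a virtual pair, keeping an excitation of energy $y$, and the
real pair scatters from the virtual one.

The $p$ integral in (\ref{Sigma}) converges. For $y\gg E$ we put
$p=\sqrt y\,x$ and expand in $\omega$, $k$ and $r$. The zeroth order shifts
the critical point, and the next terms are proportional to $\int dy/y$:
\begin{equation}
\Sigma=wL\left(-i\omega\,a+k^2b+r\,c\right)+O(wE),
\end{equation}
\begin{equation}
a=\frac2\pi\int_x\frac{{\cal T}'}{(1+x^2)^2},\qquad
b=\frac1\pi\int_x\frac{{\cal T}'+x^2{\cal T}''/D}{(1+x^2)^2},\qquad
c=2a-\frac4\pi\int_x\frac{{\cal T}}{(1+x^2)^3}.
\label{abc}
\end{equation}
Here ${\cal T}$ and its derivatives are taken at ${\cal E}=1+x^2/2$. Since
$\gamma$ is fixed, the flow equations are
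\begin{equation}
\frac{d\ln\rho}{dL}=aw,\qquad \frac{d\ln\kappa}{dL}=bw,\qquad
\frac{d\ln r}{dL}=cw,\qquad \frac{dw}{dL}=-aw^2 .
\label{flow}
\end{equation}
For every $0<D<2$ we have ${\cal T}'>0$, and hence $a>0$. The damping is
{\em marginally irrelevant}, and the fixed point is stable. The single-site
analog is the known decoupling of a spin from two Ohmic baths acting on
noncommuting components.\cite{sengupta,frustration}

In $D=1$ one has ${\cal T}=2(2+x^2)^{1/2}$, ${\cal T}'=2(2+x^2)^{-1/2}$ and
${\cal T}'+x^2{\cal T}''=4(2+x^2)^{-3/2}$. The substitution
$t=x/\sqrt{2+x^2}$ makes the integrands rational:
\begin{align}
a&=\frac4{\pi^2}\int_0^1\frac{1-t^2}{(1+t^2)^2}\,dt=\frac2{\pi^2},
\nonumber\\
b&=\frac2{\pi^2}\int_0^1\frac{(1-t^2)^2}{(1+t^2)^2}\,dt=\frac{4-\pi}{\pi^2},
\label{values}\\
c&=\frac4{\pi^2}-\frac{16}{\pi^2}\int_0^1\frac{1-t^2}{(1+t^2)^3}\,dt
=-\frac1\pi .\nonumber
\end{align}
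The solution of (\ref{flow}) is then $\rho\propto R$,
$\kappa\propto R^{2-\pi/2}$ and $r\propto R^{-\pi/2}$. With
$\xi^2=\kappa/r$, this is Eq.~(\ref{main}). Higher orders in $w$ change the
nonuniversal prefactors of $m$ and $\xi$ and add relative corrections of
order $(\ln L)/L$. They cannot change the powers of $L$.

The fermion wave functions give an independent check. On a ring of length
$\ell$,
\[
|\langle q_1q_2|\Delta^\dagger(0)|k\rangle|^2
=\frac4{\ell^3}\left(\frac1{q_1-k}-\frac1{q_2-k}\right)^2,
\]
where $q_j-k$ is an odd multiple of $\pi/\ell$. Suppose that, in the
presence of a pair $k$, the metal injects a second pair and removes one at
the same point an imaginary time $s$ later. Summing over $q_1,q_2$ and
subtracting the vacuum term gives the amplitude
\[
-\frac2\pi\,e^{s(k^2-r)}\left[{\cal D}'(k\sqrt s)+2{\cal D}(k\sqrt s)^2\right]
=-\frac2\pi\left[1+s(k^2-r)+\dots\right],
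\]
where ${\cal D}$ is Dawson's integral. The opposite order of events gives
$e^{s(k^2+r)}$. Integrating both against the kernel $-w/\pi s^2$, we obtain
the logarithmic energy shift $wL[(2-\pi)k^2-(2+\pi)r]/\pi^2$. This equals
$wL[(b-a)k^2+(c-a)r]$ with the values (\ref{values}).

Observables can now be evaluated to leading order in the running $w$. The
specific heat per unit length at $r=0$ is that of free fermions at zero
chemical potential,
\begin{equation}
\delta C=\frac{3}{8\sqrt\pi}\left(1-2^{-1/2}\right)\frac{\zeta(3/2)}{\xi_T}.
\end{equation}
For the conductivity, note that the term $w|\omega|$ is equivalent to a
local bath of oscillators of both charges, with spectral density $wy/\pi$.
At $T=0$ and first order in $w$, the ground state contains one pair and one
bath quantum with probability density $(w/\pi)\,y/(y+\varepsilon_k)^2$, where
$\varepsilon_k=k^2/2m$. The interaction does not act on a single pair, and
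the current in such a state is $2ek/m$. The Kubo formula sets
$y=\omega-\varepsilon_k$ and gives
\begin{equation}
{\rm Re}\,\delta\sigma(\omega)
=\frac{4e^2w}{\omega^3}\int_{\varepsilon_k<\omega}\frac{dk}{2\pi}\,
\frac{k^2}{m^2}\,(\omega-\varepsilon_k)
=\frac{4e^2}{h}\,\frac{16}{15}\,w\,\xi_\omega
\longrightarrow\frac{4e^2}{h}\,\frac{8\pi^2}{15}\,\frac{\xi_\omega}{L}.
\label{ac}
\end{equation}

The d.c.\ conductivity is instead of order $1/w$. At $w=0$ every sum
$Q_f=\sum_jf(k_j)$ over the fermion momenta is conserved, including the
current $(2e/m)Q_k$. The bath relaxes these charges at rates of order
$wT\ll T$, so the kinetic theory of a weakly open integrable gas
applies.\cite{llr,bdd} Let $p_i$ be the Gibbs weights and $n_k$ the Fermi
function, and define
\begin{align}
\chi(f,g)&=\int_k n_k(1-n_k)f(k)g(k),\\
W(f,g)&=2w\sum_{i,j}p_i\,|\langle j|\Delta^\dagger(0)|i\rangle|^2\,
\frac{E_{ji}}{e^{E_{ji}/T}-1}\;\delta Q_f\,\delta Q_g .
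\label{W}
\end{align}
Here $E_{ji}$ and $\delta Q_f$ are the changes of energy and of $Q_f$ when a
pair is absorbed. Emission is included through detailed balance. In the
state $p_i(1+Q_g)$ with $g$ small and odd, and in an electric field $E_x$,
the golden rule gives
\[
\frac1\ell\,\frac{d\langle Q_f\rangle}{dt}
=\frac{2eE_x}{mT}\,\chi(f,k)-W(f,g).
\]
The current density is $(2e/m)\chi(k,g)$, so the stationary solution yields
\begin{equation}
\delta\sigma(T)=\frac{4e^2}{m^2T}\,\sup_f\frac{\chi(f,k)^2}{W(f,f)} .
\label{var}
\end{equation}
Every trial function gives a lower bound, as in Ref.~\cite{jr}. At $r=0$ the
only length in (\ref{var}) is $\xi_T$, and $w$ enters only as the prefactor
of (\ref{W}). Therefore
\begin{equation}
\delta\sigma(T)={\cal C}\,\frac{4e^2}{h}\,\frac{\xi_T}{w}
\longrightarrow\frac{2{\cal C}}{\pi^2}\,\frac{4e^2}{h}\,\xi_TL ,
\label{dc}
\end{equation}
where ${\cal C}$ is a universal number.

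To see that ${\cal C}>0$, take $f=k$ and use
$E/(e^{E/T}-1)\le Te^{-E/2T}$. This gives
\[
W(k,k)\le2wT\,\langle\partial_x\Delta(\tau=1/2T)\,
\partial_x\Delta^\dagger(0)\rangle ,
\]
which is finite because the two operators are at different imaginary times.
That ${\cal C}$ is finite requires the usual assumption of kinetic theory,
that $W$ has no arbitrarily slow odd mode. This is natural here, since $W$
conserves no $Q_f$ and fast pairs decay at the growing rate
$2w\varepsilon_k$. We have not proved it, and we have not evaluated
${\cal C}$. Inserting $\xi_E\propto E^{-1/2}L^{(2-\pi)/4}$ into these
formulas gives Table I.

It remains to ask whether strongly damped pairs also reach this fixed point.
For small $\epsilon$ this can be answered for every $\theta$. Rescale so
that $\gamma=\cos\theta$, $\rho=\sin\theta$ and $\kappa=1$. In $D=2$ the
particle-particle and particle-hole bubbles equal $L/4\pi^2$ times
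$\theta/\sin\theta$ and $\cos\theta$, respectively. Hence
\begin{equation}
\frac{du}{dL}=\frac\epsilon2\,u-\frac{Bu^2}{4\pi^2},\qquad
B=\frac{\theta}{\sin\theta}+4\cos\theta ,
\label{u}
\end{equation}
and $u$ approaches $2\pi^2\epsilon/B$. The angle first moves at two loops,
where $\Sigma(x,\tau)=-2u^2G(x,\tau)^2G(x,-\tau)$ gives
\[
\delta\rho=2u^2\int d^2x\,d\tau\;\tau\,G(x,\tau)^2G(x,-\tau).
\]
We write the critical propagator as
\begin{equation}
G(k,\tau)=\int_0^\infty d\lambda\,e^{-\lambda k^2}P_\lambda(\tau),\qquad
P_\lambda(\tau)=\frac1\pi\,
\frac{\gamma\lambda}{(\tau-\rho\lambda)^2+\gamma^2\lambda^2}.
\label{cauchy}
\end{equation}
The $x$ integral is Gaussian and equals
$(4\pi)^{-2}/(\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1)$.
The $\tau$ integral is done by residues:
\begin{equation}
\int d\tau\,\tau\,P_{\lambda_1}(\tau)P_{\lambda_2}(\tau)P_{\lambda_3}(-\tau)
=\frac{2\rho\gamma^2\lambda_1\lambda_2\lambda_3/\pi^2}
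{(\lambda_1+\lambda_3)(\lambda_2+\lambda_3)
\left[\gamma^2(\lambda_1+\lambda_2)^2+\rho^2(\lambda_1-\lambda_2)^2\right]}.
\end{equation}
Now put $\lambda_{1,2}=s\,x_\pm$ with $x_\pm=(1\pm t)/2$, and
$\lambda_3=s\lambda$. The $s$ integral supplies the factor $L$, and the
$\lambda$ integral is
\begin{equation}
H(t)=\int_0^\infty
\frac{x_+x_-\,\lambda\,d\lambda}{(\lambda+x_+)(\lambda+x_-)(\lambda+x_+x_-)}
=\frac{{\rm artanh}\,t}{t}+\frac12\ln\frac{1-t^2}{4}>0 .
\end{equation}
Collecting the factors, we obtain
\begin{equation}
\frac{d\ln\tan\theta}{dL}
=\frac{u^2}{4\pi^4}\int_0^1\frac{H(t)\,dt}{1+t^2\tan^2\theta}
\longrightarrow
\frac{\epsilon^2}{B^2}\int_0^1\frac{H(t)\,dt}{1+t^2\tan^2\theta}.
\label{theta}
\end{equation}
The right side is positive for all $0\le\theta<\pi/2$. There is thus no
intermediate fixed point, and every nonzero asymmetry flows to $w=0$. At
$\theta=0$ the rate is $(\pi^2-8)\epsilon^2/200$, which is the weak
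instability noted in Ref.~\cite{drs}. As $\theta\to\pi/2$ it becomes
$(2\epsilon^2/\pi)(1-\ln2)\,w$. Setting
${\cal T}'\simeq2\pi\epsilon^2/{\cal E}$ in (\ref{abc}) gives the same value
for $aw$, so the two calculations agree where they overlap.

The direction of the flow can also be found directly in $D=1$ when $\Delta$
has a large number $N$ of components. At order $1/N$ the interaction is
$V=1/N\Pi$, where $\Pi(q,\Omega)$ is the Fourier transform of
$G(x,\tau)G(x,-\tau)$, and
\begin{equation}
\delta\rho=\int_0^\infty d\tau\,\tau\int_q
[-V(q,\tau)]\,[G(q,\tau)-G(q,-\tau)].
\end{equation}
By scaling, this is a multiple of $\int d\tau/\tau$. The second bracket is
positive by (\ref{cauchy}). The first is positive because $\Pi$ is a density
correlator, whose retarded form has ${\rm Im}\,\Pi_R(q,y)>0$ for $y>0$:
\[
-V(q,\tau)=\frac1{\pi N}\int_0^\infty dy\,e^{-y\tau}\,
\frac{{\rm Im}\,\Pi_R}{|\Pi_R|^2}.
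\]
The asymmetry therefore grows at every fixed $0<\theta<\pi/2$ in this
expansion too. For the physical wire, $N=D=1$, we have established the
stability of the new fixed point and its critical behavior. Both expansions
indicate that it attracts all $\rho\ne0$, but they do not strictly exclude a
further fixed point at intermediate damping.

In two and three dimensions, $\int u^2dL$ converges. By (\ref{theta}) the
angle then stops at a nonuniversal value, and the known $T\to0$ laws are
unaffected. For small $w$, however, the kinetic theory gives a different law
at intermediate temperatures. When collisions between pairs are much faster
than $wT$, momentum is the only slow odd mode, and $f=k_x$ is exact in
(\ref{var}). The momentum variance per unit volume is $nmT$, where $n$ is the
pair density. Thus $\delta\sigma=4e^2n^2T/W$, with
$W=2w\int_k k_x^2\,\varepsilon_k\,n_B(1+n_B)$ for a dilute gas with Bose
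function $n_B$. At $r=0$ one has $n=\zeta(3/2)/(4\pi\xi_T^2)^{3/2}$ in $D=3$,
and $n\simeq\ln L/4\pi\xi_T^2$ in $D=2$.\cite{sss} This gives
\begin{equation}
\delta\sigma_{D=3}=\frac{4e^2}{h}\,
\frac{\zeta(3/2)^2}{10\sqrt\pi\,\zeta(5/2)}\,\frac1{w\,\xi_T},\qquad
\delta\sigma_{D=2}\simeq\frac{4e^2}{h}\,\frac{3\ln^2L}{2\pi^2w}.
\end{equation}
The first formula requires $w\ll(a_s/\xi_T)^2\ll1$, where $a_s$ is the
scattering length of the pairs. The second requires $1\ll L\ll w^{-1/2}$. In
these windows the vertex corrections to the Aslamazov-Larkin graph are
essential.

Whether the new critical point can be observed depends on the bare
asymmetry. In a BCS wire $\tan\theta$ is of the order of the ratio of the
pairing energy to the Fermi energy. Its growth exponent, about $0.01$ at
$\epsilon=1$, is so small that the symmetric theory remains adequate in
practice. The new behavior is relevant to the strong coupling limit of
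Ref.~\cite{rc}, where the two energies are comparable. It applies most
directly to a Josephson chain weakly coupled to a normal electrode
\cite{cazalilla} and gated away from its particle-hole symmetric point, since
$w_0$ is then small from the start. A signature is the ratio of (\ref{dc})
to (\ref{ac}) at equal energy, which grows as $L^2$, whereas it is constant
at the symmetric point. Like Refs.~\cite{rc,swt}, we have taken $r$ to be
uniform. Randomness in $r$ is relevant and eventually produces an
infinite-randomness critical point,\cite{hkv} so in a disordered sample our
results apply above that crossover.

In conclusion, a wire without particle-hole symmetry has a stable
superconducting quantum critical point with $z=2$ and $\nu=1/2$. Its pairs
are free fermions with a universal damping $\pi^2/2L$, and the powers of its
leading logarithms follow exactly from the two-body problem. Near two
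dimensions, the corresponding weakly damped fixed point governs the
transition for any nonzero asymmetry.

\end{document}
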